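\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\sma}{\wedge}

\title[Strictly Commutative Functors with Smash Product]{Strictly Commutative
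Functors with Smash Product and \texorpdfstring{$\Gamma$}{Gamma}-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that commutative functors with smash product, that is, commutative
monoids in $\W$-spaces, do not model all $E_\infty$-ring spectra.
For example, neither $MU$ nor $tmf$ has such a model.
We also determine exactly which spectra underlie commutative $\Gamma$-rings,
and we apply this to inverse $K$-theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Mandell, May, Schwede, and Shipley \cite{mmss} compare the diagram models of
stable homotopy theory along functors that include
\[
\{\Gamma\text{-spaces}\} \longrightarrow \{\W\text{-spaces}\}
\xrightarrow{\ U\ } \{\text{orthogonal spectra}\}.
\]
A $\Gamma$-space is a functor on finite based sets, and a $\W$-space is a
continuous functor on finite based CW complexes. The first arrow is
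prolongation, and $U$ is restriction to spheres. Monoids in $\Gamma$-spaces are
called \emph{$\Gamma$-rings} \cite{lydakis,schwede}. Monoids in $\W$-spaces are
the continuous form of B\"okstedt's functors with smash product, and we call them
\emph{$\W$-rings}.

Every associative ring spectrum is modeled by a $\W$-ring, and every connective
one by a $\Gamma$-ring. For commutative monoids, the comparison in \cite{mmss}
covers symmetric and orthogonal spectra, which model all $E_\infty$-rings. The
other two cases are left open there. Lawson later found an obstruction for
$\Gamma$-rings.

\begin{theorem}[\cite{lawson}]\label{thm:lawson}
Dyer--Lashof operations of positive degree vanish on the zeroth mod $p$ homology
of a commutative $\Gamma$-ring. Hence the free $E_\infty$-ring on $S^0$ is not
modeled by a commutative $\Gamma$-ring.
\end{theorem}

This obstruction has two limitations.
\begin{itemize}
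\item It says nothing about rings with $\pi_0=\bZ$, such as $ku$, $MU$, and $tmf$.
\item It rests on the fact that $\pi_0$ of a $\Gamma$-ring is generated by its
value on $S^0$. For a $\W$-ring this is false.
\end{itemize}
As far as we know, the following question has remained open.

\begin{question}\label{q:main}
Is every $E_\infty$-ring equivalent to $UF$ for some commutative $\W$-ring $F$?
\end{question}

Our main result gives a negative answer. Fix a prime $p$, let $K(n)$ denote Morava
$K$-theory at $p$, and let $\alpha_1\in\pi_{2p-3}\bS$ be the first element of
order $p$.

\begin{theorem}\label{thm:W}
Suppose $F$ is a commutative $\W$-ring, and let $R=UF$.
\begin{enumerate}
\item\label{it:maps} Every $H_\infty$-map from $R$ to a Lubin--Tate spectrum of
height two is zero on $\pi_n$ for all $n>0$.
\item\label{it:alpha} If $\alpha_1$ maps to zero in $\pi_{2p-3}R$, then
$K(n)_*R=0$ for all $n\geq 2$.
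\end{enumerate}
\end{theorem}

Thus the free $E_\infty$-ring on $S^2$ has no commutative $\W$-ring model. Neither
do $MU$ and $tmf$, with any multiplication (Corollary~\ref{cor:W}).

For $\Gamma$-rings the same method determines the underlying spectra completely.
We call a spectrum $X$ a \emph{generalized Eilenberg--Mac~Lane spectrum} if
$X\simeq\prod_n\Sigma^nH\pi_nX$.

\begin{theorem}\label{thm:Gamma}
Each commutative $\Gamma$-ring $A$ satisfies exactly one of the following.
\begin{enumerate}
\item\label{it:split} There is a map of $\Gamma$-rings $A\to\bS$.
\item\label{it:gem} The spectrum of $A$ is a generalized Eilenberg--Mac~Lane
spectrum.
\end{enumerate}
A connective spectrum $X$ is equivalent to the spectrum of a commutative
$\Gamma$-ring if and only if either
\begin{itemize}
\item $\bS$ is a wedge summand of $X$, or
\item $X$ is a generalized Eilenberg--Mac~Lane spectrum, and $\pi_0X$ has a
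commutative ring structure over which each $\pi_nX$ is a module.
\end{itemize}
\end{theorem}

We add two comments on the scope of these statements.
\begin{enumerate}
\item Theorem~\ref{thm:W}\eqref{it:maps} is false at height one
(Remark~\ref{rk:height}). We do not decide whether $ku$ or $KU$ has a commutative
$\W$-ring model.
\item Theorem~\ref{thm:Gamma} classifies underlying spectra. It does not classify
the $E_\infty$-structures that occur on them.
\end{enumerate}

The proofs use a permutation that also appears in the work of Johnson and Yau \cite{jy} on
Mandell's inverse $K$-theory functor $\cP$ \cite{mandell}. They compute a $k$-fold
product in $\Gamma$-categories over the Cartesian product of the $k$ index sets
\cite[Section~6]{jy}. They then identify the failure of $\cP$ to be symmetric as
the permutation of this product set induced by reordering its factors
\cite[Section~8]{jy}. In our setting, that permutation is a source of invariants. When
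the $k$ inputs are equal, their product lies over $X^{\sma k}$ and is fixed by the
permutations. Pushing it forward along an equivariant map $q\colon X^{\sma k}\to Y$
gives a strictly invariant element over $Y$. Each of our theorems comes from one
choice of $q$.
\begin{itemize}
\item For Theorem~\ref{thm:W}, $X$ is a sphere, $k=p^2$, and $q$ is the quotient
by the subgroup of order $p$ in the cyclic group of order $p^2$.
\item For Theorem~\ref{thm:Gamma}, $X=\{1,2\}_+$, and $q$ retains the words
containing the letter $2$ exactly once.
\end{itemize}

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and states the results that we quote.
Section~\ref{sec:powers} contains the construction common to both theorems. The
proof of Theorem~\ref{thm:W} has two steps.
\begin{itemize}
\item Section~\ref{sec:inflation} shows that a power operation on a commutative
$\W$-ring is, after localization, inflated from a quotient group.
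\item Section~\ref{sec:heighttwo} shows that at height two no nonzero class of
positive degree has this property.
\end{itemize}
Theorem~\ref{thm:Gamma} is proved in Section~\ref{sec:Gamma}.
Section~\ref{sec:application} gives examples and the consequence for inverse
$K$-theory.

\subsection*{Related Work}
The closest earlier result is Theorem~\ref{thm:lawson}. The tension between strict
commutativity and the zeroth space of a spectrum goes back to Lewis \cite{lewis}.
Elmendorf \cite{elmendorf} studied the multiplicativity of $\cP$ independently of
\cite{jy}. The localization in Section~\ref{sec:inflation} is the classical fixed
point argument, used for power operations by Quillen \cite{quillen}.
Section~\ref{sec:heighttwo} uses the characters of Hopkins, Kuhn, and Ravenel
\cite{hkr} and Ando's interpretation of power operations as isogenies
\cite{ando,ahs}. We prove the small part of that interpretation that we need.

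\section{General Background}\label{sec:background}

We write $\Sp$ for the $\infty$-category of spectra and $\otimes$ for its smash
product. For a finite group $\Pi$, we write $\Sp^{B\Pi}$ for the $\infty$-category
of spectra with $\Pi$-action. The localization functor from orthogonal spectra to
$\Sp$ is lax symmetric monoidal \cite[Appendix~A]{ns}, and we omit it from the
notation.

\subsection*{Diagram Spectra}

\begin{definition}\label{def:rings}
Let $\W$ be the topological category of based spaces homeomorphic to finite CW
complexes.
\begin{itemize}
\item A \emph{$\W$-space} is a continuous based functor $F$ from $\W$ to based
spaces.
\item A \emph{commutative $\W$-ring} is a $\W$-space with a lax symmetric monoidal
structure
\[
S^0\to F(S^0),\qquad F(X)\sma F(Y)\to F(X\sma Y).
\]
\item A \emph{$\Gamma$-space} is a functor $A$ from finite based sets to based
simplicial sets with $A(*)=*$. A \emph{commutative $\Gamma$-ring} is a
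$\Gamma$-space with a lax symmetric monoidal structure.
\end{itemize}
The initial $\Gamma$-ring is $\bS(X)=X$. Geometric realization and prolongation
take a commutative $\Gamma$-ring to a commutative $\W$-ring. We write $UA$ for the
resulting spectrum, which is connective.
\end{definition}

For a $\W$-space $F$ and $X\in\W$, let $F[X]$ be the orthogonal spectrum
$V\mapsto F(X\sma S^V)$. Then $UF=F[S^0]$. Continuity of $F$ gives a natural
\emph{assembly map} $UF\sma X\to F[X]$.

\begin{proposition}[{\cite[Section~17]{mmss}}]\label{prop:assembly}
The assembly map is a $\pi_*$-isomorphism for every $\W$-space $F$ and every
$X\in\W$.
\end{proposition}

If $F$ is a commutative $\W$-ring, then $UF$ is a commutative orthogonal ring
spectrum, and hence an $E_\infty$-ring. In that case $X\mapsto F[X]$ is lax
symmetric monoidal, and assembly is a monoidal natural transformation.

\subsection*{Power Operations}

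Throughout, $G$ is the cyclic group of order $p^2$, $H$ is its subgroup of order
$p$, and $\Gbar=G/H$. Let $\rho$ be the real regular representation of $G$.

Suppose $R$ is an $E_\infty$-ring, $X$ is a based CW complex, and
$y\in\widetilde R^0(X)$. The \emph{external power} of $y$ is the map
\[
\overline P(y)\colon \Sigma^\infty X^{\sma G}\xrightarrow{\ y^{\otimes G}\ }
R^{\otimes G}\longrightarrow R \qquad\text{in } \Sp^{BG}.
\]
Its restriction to the diagonal is a class
$P(y)\in\widetilde R^0(BG_+\sma X)$. This gives operations
\[
P\colon R^0(X)\to R^0(BG\times X)
\qquad\text{and}\qquad
P\colon\pi_nR\to R^{-n}(BG)\quad(n\geq0),
\]
the first for unbased $X$. The following properties are standard
\cite[Chapter~VIII]{bmms}.
\begin{itemize}
\item $P$ is natural in $X$ and commutes with $H_\infty$-maps.
\item $P$ is multiplicative and unital, and $P(y)$ restricts to $y^{p^2}$ on the
trivial subgroup.
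\item $P(y+y')-P(y)-P(y')$ is a transfer from $H$.
\end{itemize}

\subsection*{Lubin--Tate Spectra}

Let $E$ be the Lubin--Tate $E_\infty$-ring of a formal group of height two over a
perfect field $\kappa$ of characteristic $p$ \cite{gh}. Choose a coordinate
$z\in\widetilde E^0(\CP^\infty)$, and let $\beta\in\pi_2E$ be its restriction to
$S^2$. Write $+_E$ for the formal group law and $[i](z)$ for its $i$-series. If
$u$ is the coefficient of $z^p$ in $[p](z)$, then
\[
\pi_*E=E_0[\beta^{\pm1}],\qquad E_0=W(\kappa)[[u]],\qquad
[p](z)\equiv uz^p \pmod{p,\ z^{p+1}}.
\]
The series $[p^j](z)$ is a unit times a distinguished polynomial $g_j(z)$ of
degree $p^{2j}$.

Fix a faithful complex character $\lambda$ of $G$, and let $t\in E^0(BG)$ be its
Euler class. The character $\lambda^p$ comes from $\Gbar$. We write $e$ for its
Euler class on either group. Then \cite[Section~5]{hkr}
\begin{equation}\label{eq:EBG}
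E^0(BG)=E_0[t]/g_2(t),\qquad E^0(B\Gbar)=E_0[e]/g_1(e),
\end{equation}
and the inflation map $\infl\colon E^0(B\Gbar)\to E^0(BG)$ sends $e$ to $[p](t)$.

The next two theorems are used only for Theorem~\ref{thm:W}\eqref{it:alpha}.

\begin{theorem}[Burklund--Schlank--Yuan \cite{bsy}]\label{thm:bsy}
An $E_\infty$-ring $R$ with $K(n)_*R\neq0$, where $n\geq1$, has an $E_\infty$-map
to a Lubin--Tate spectrum of height $n$ over an algebraically closed field.
\end{theorem}

\begin{theorem}[Hahn \cite{hahn}]\label{thm:hahn}
If an $E_\infty$-ring is $K(n)$-acyclic, then it is $K(n+1)$-acyclic.
\end{theorem}

\section{Powers over Product Index Sets}\label{sec:powers}

In this section $F$ is a commutative $\W$-ring and $R=UF$.

\begin{definition}\label{def:bracket}
Suppose a finite group $\Pi$ acts on a based CW complex $T$ and on $X\in\W$. A
based $\Pi$-map $\xi\colon T\to F(X)$ is adjoint to an equivariant map of
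orthogonal spectra $\Sigma^\infty T\to F[X]$. The assembly map is equivariant by
naturality, so Proposition~\ref{prop:assembly} makes it an equivalence in
$\Sp^{B\Pi}$. Composing with its inverse defines the \emph{stable class}
\[
\ang{\xi}\colon\Sigma^\infty T\to R\otimes X\qquad\text{in }\Sp^{B\Pi}.
\]
\end{definition}

The stable class is natural in $T$ and $X$, and it commutes with restriction along
group homomorphisms. By the definition of $\pi_nR$, each $x\in\pi_nR$ with $n>0$
has a representative
\begin{equation}\label{eq:rep}
\xi\colon S^n\sma S^m\to F(S^m)\qquad\text{with}\qquad\ang{\xi}=x\otimes S^m
\end{equation}
for some $m\geq0$.

For a based map $\xi\colon T\to F(X)$, define its \emph{$k$-th power} as the
composite
\[
\xi^k\colon T^{\sma k}\longrightarrow F(X)^{\sma k}\longrightarrow F(X^{\sma k}).
\]

\begin{lemma}\label{lem:power}
The map $\xi^k$ is $\Sigma_k$-equivariant, where $\Sigma_k$ permutes the factors
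of both $T^{\sma k}$ and $X^{\sma k}$. Its stable class in $\Sp^{B\Sigma_k}$ is
\[
(\Sigma^\infty T)^{\otimes k}\xrightarrow{\ \ang{\xi}^{\otimes k}\ }
R^{\otimes k}\otimes X^{\sma k}\longrightarrow R\otimes X^{\sma k}.
\]
\end{lemma}

\begin{proof}
Equivariance is the symmetry axiom for $F$. The adjoint of $\xi^k$ is the
composite
\[
(\Sigma^\infty T)^{\sma k}\to F[X]^{\sma k}\to F[X^{\sma k}].
\]
Assembly is a monoidal transformation between lax symmetric monoidal functors,
and it remains one after passing to $\Sp$. There it is an equivalence. It
therefore identifies the structure map $F[X]^{\otimes k}\to F[X^{\sma k}]$ with
the structure map $(R\otimes X)^{\otimes k}\to R\otimes X^{\sma k}$,
equivariantly.
\end{proof}

\begin{lemma}\label{lem:push}
Suppose $\Pi\subset\Sigma_k$ is a subgroup and $q\colon X^{\sma k}\to Y$ is a
$\Pi$-map in $\W$. For a based map $\xi\colon T\to F(X)$, define
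\[
\xi_q\colon T\xrightarrow{\ \Delta\ }T^{\sma k}\xrightarrow{\ \xi^k\ }
F(X^{\sma k})\xrightarrow{\ F(q)\ }F(Y).
\]
\begin{enumerate}
\item\label{it:fixed} The image of $\xi_q$ is fixed by $\Pi$.
\item\label{it:inflated} If a normal subgroup $N\subset\Pi$ acts trivially on $Y$,
then $\ang{\xi_q}$ is inflated from $\Sp^{B(\Pi/N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three maps are equivariant for the trivial action on $T$, which gives
\eqref{it:fixed}. In \eqref{it:inflated}, the action on $F(Y)$ factors through
$\Pi/N$ because $F$ is a functor. So $\xi_q$ is a $\Pi/N$-map, and
Definition~\ref{def:bracket} applies to it with that group.
\end{proof}

Lemma~\ref{lem:push} is the step that requires strict commutativity on all of
$\W$. A commutative orthogonal ring spectrum has powers $\xi^k$ over spheres, but
it cannot be evaluated on the target of $q$.

\section{The Inflation Constraint}\label{sec:inflation}

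\begin{proposition}\label{prop:inflation}
Suppose $F$ is a commutative $\W$-ring, $g\colon UF\to E$ is an $H_\infty$-map,
and $x\in\pi_nUF$ with $n>0$. Then
\[
e^N\cdot P(gx)=\infl(w)\qquad\text{in } E^{-n}(BG)
\]
for some $N\geq0$ and some $w\in E^{-n}(B\Gbar)$.
\end{proposition}

The rest of this section is the proof. Let $R=UF$, and choose a representative
$\xi$ of $x$ as in \eqref{eq:rep}.

\subsection*{The Quotient Sphere}

Regard $G$ as a subgroup of $\Sigma_{p^2}$ through its regular action. Then
$(S^m)^{\sma p^2}=S^{m\rho}$. Define
\[
Y=S^{m\rho}/H,\qquad q\colon S^{m\rho}\to Y,\qquad
j=q\circ\Delta\colon S^m\to Y.
\]
A simplicial model of $S^m$ makes $Y$ a finite $\Gbar$-CW complex, with $j$ the
inclusion of a subcomplex. In particular $Y\in\W$.

\begin{lemma}\label{lem:free}
The group $\Gbar$ acts freely on the complement of $j(S^m)$ in $Y$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $G$, and suppose that the orbit of $v\in S^{m\rho}$ is fixed
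by $\sigma$. Then $\sigma v=hv$ for some $h\in H$. Since $G$ is cyclic of order
$p^2$, the element $h^{-1}\sigma$ also generates $G$. So $v$ is fixed by $G$ and
lies on the diagonal. The lemma follows because $\Gbar$ has prime order.
\end{proof}

\subsection*{The Localization}

For $\Pi\in\{G,\Gbar\}$, the groups $\pi_*(E\otimes Y)^{h\Pi}$ form a module over
$E^0(B\Pi)$. The map $j$ induces module maps
\[
j_\Pi\colon E^{-n}(B\Pi)=\pi_{n+m}(E\otimes S^m)^{h\Pi}\longrightarrow
\pi_{n+m}(E\otimes Y)^{h\Pi},
\]
and these commute with inflation.

\begin{lemma}\label{lem:localize}
Both $j_G$ and $j_{\Gbar}$ become isomorphisms after inverting $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, the cofiber of $j$ is built from finitely many cells
$\Gbar_+\sma S^r$. Let $\Pi_0$ be the kernel of $\Pi\to\Gbar$. Induction and
coinduction agree for finite groups, so
\[
(E\otimes\Gbar_+)^{h\Pi}\simeq E^{h\Pi_0},
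\]
with $E^0(B\Pi)$ acting through restriction to $\Pi_0$. The class $e$ restricts to
zero because $\lambda^p$ is trivial on $\Pi_0$. Induction over the cells shows
that the homotopy groups of $(E\otimes Y/S^m)^{h\Pi}$ vanish after inverting $e$.
\end{proof}

\subsection*{The Inflated Class}

By Lemma~\ref{lem:power}, the stable class of $\xi^{p^2}$ in $\Sp^{BG}$ is
\[
\overline P(x)\otimes S^{m\rho}\colon S^{n\rho}\otimes S^{m\rho}\to
R\otimes S^{m\rho}.
\]
The diagonal of $S^n\sma S^m$ is the smash product of the two diagonals. Hence
\[
\ang{\xi_q}=P(x)\otimes j\colon S^n\otimes S^m\to R\otimes Y.
\]
The subgroup $H$ acts trivially on $Y$, so this class is inflated from $\Gbar$ by
Lemma~\ref{lem:push}\eqref{it:inflated}. Applying $g$, we obtain
\[
j_G\big(P(gx)\big)=\infl(c)\qquad\text{for some }
c\in\pi_{n+m}(E\otimes Y)^{h\Gbar}.
\]
Now invert $e$. By Lemma~\ref{lem:localize} for $\Gbar$, we have $c=j_{\Gbar}(w')$
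for some $w'\in E^{-n}(B\Gbar)[e^{-1}]$. By the same lemma for $G$, we have
$P(gx)=\infl(w')$ in $E^{-n}(BG)[e^{-1}]$. Multiplying by a large power of $e$
proves Proposition~\ref{prop:inflation}.

\section{Power Operations at Height Two}\label{sec:heighttwo}

This section concerns $E$ alone until its last subsection.

\begin{proposition}\label{prop:vanish}
Suppose $y\in\pi_nE$ with $n>0$. If $e^NP(y)$ is inflated from $\Gbar$ for some
$N\geq0$, then $y=0$.
\end{proposition}

We construct two characters of $E^0(BG)$ that agree on inflated classes. We then
show that their values on $P(y)$ have different valuations unless $y=0$.

\subsection*{The Two Characters}

Let $\Phi_j$ be the set of roots of $g_j$ in an algebraic closure of the fraction
field of $E_0$, and let $L=E_0[\Phi_2]$. This is a domain that is finite over
$E_0$, so it is a complete local ring. The roots lie in its maximal ideal. They
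are distinct because $L$ has characteristic zero \cite[Section~6]{hkr}. Thus
$\Phi_2$ is a group of order $p^4$ under $+_E$, and its $p$-torsion subgroup
$\Phi_1$ has order $p^2$.

The discrete valuation ring $(E_0)_{(p)}$ defines a valuation on the fraction
field of $E_0$. Choose an extension $\nu$ to the fraction field of $L$. Then
$\nu\geq0$ on $L$, and
\[
\fp=\{\ell\in L\mid\nu(\ell)>0\}
\]
is a prime ideal with $\fp\cap E_0=(p)$.

The set $\Phi_j^0=\Phi_j\cap\fp$ is a subgroup of $\Phi_j$, because $a+_Eb$ lies
in the ideal $(a,b)$. Its cardinality is the order of vanishing of $g_j$ modulo
$p$ at $z=0$. This is also the order of vanishing of $[p^j](z)$ modulo $p$, which
is $p^j$. So $\Phi_2^0$ has order $p^2$, and its $p$-torsion subgroup $\Phi_1^0$
has order $p$. Hence $\Phi^0_2$ is cyclic. Choose
\begin{itemize}
\item a generator $a$ of $\Phi_2^0$, and
\item an element $b\in\Phi_1\setminus\Phi_1^0$.
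\end{itemize}
Put $a'=a+_Eb$. Using \eqref{eq:EBG}, define $E_0$-algebra maps
\[
\theta,\theta'\colon E^0(BG)\to L,\qquad\theta(t)=a,\qquad\theta'(t)=a'.
\]
They commute with evaluation of power series, since they are $E_0$-linear maps of
finite $E_0$-modules. As $[p](a')=[p](a)\neq0$, we have
\begin{equation}\label{eq:agree}
\theta(e)=\theta'(e)\neq0\qquad\text{and}\qquad
\theta\circ\infl=\theta'\circ\infl.
\end{equation}

\subsection*{Classes of Degree Zero}

\begin{lemma}\label{lem:degzero}
For every $y_0\in E_0$, we have
$\nu(\theta Py_0)=\nu(y_0)=\nu(\theta'Py_0)$.
\end{lemma}

\begin{proof}
The argument is the same for both characters, so we treat $\theta$. For $r\geq1$
consider the composite
\[
\Theta\colon E^0(\CP^r)\xrightarrow{\ P\ }E^0(BG\times\CP^r)
=E^0(BG)[z]/z^{r+1}\xrightarrow{\ \theta\ }L[z]/z^{r+1}.
\]
Transfers from $H$ are annihilated by $e$, since $e$ restricts to zero on $H$.
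The target is free over the domain $L$, and $\theta(e)\neq0$. So $\theta$ kills
these transfers, and $\Theta$ is a ring homomorphism. In particular
\[
\psi=\theta P\colon E_0\to L
\]
is a ring homomorphism.

As $r$ varies, the elements $\Theta(z)$ define a series $f(z)\in L[[z]]$ with
$f(0)=0$. Since $P(z)\equiv z^{p^2}$ modulo $t$, we have $f(z)\equiv z^{p^2}$
modulo the maximal ideal of $L$. So $f$ is nonzero modulo $\fp$. Let $s\geq1$ be
its order of vanishing over $L/\fp$.

The $p$-th tensor power of the tautological line bundle gives a self-map of
$\CP^r$ that sends $z$ to $[p](z)$. Naturality of $P$ gives
$\Theta([p](z))=f([p](z))$. Since $\Theta$ is a ring homomorphism, it follows that
\begin{equation}\label{eq:isogeny}
f\big([p](z)\big)=(\psi_*[p])\big(f(z)\big)\qquad\text{in }L[[z]],
\end{equation}
where $\psi_*$ applies $\psi$ to the coefficients.

Reduce \eqref{eq:isogeny} to the domain $L/\fp$. Since $u\notin\fp$, the left side
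vanishes to order $sp$. Hence $\psi_*[p]$ vanishes to order exactly $p$, which
means that $\psi(u)\notin\fp$. The prime ideal $\psi^{-1}(\fp)$ therefore contains
$p$ but not $u$. The only primes of $E_0$ containing $p$ are $(p)$ and $(p,u)$, so
$\psi^{-1}(\fp)=(p)$.

Finally, write a nonzero $y_0$ as $p^iy_1$ with $y_1\notin(p)$. Then
$\psi(y_0)=p^i\psi(y_1)$ with $\psi(y_1)\notin\fp$. So
$\nu(\psi y_0)=\nu(p^i)=\nu(y_0)$.
\end{proof}

\subsection*{The Periodicity Class}

Define $\chi\in E^0(BG)$ by $P(\beta)=\chi\beta$.

\begin{lemma}\label{lem:euler}
We have $\nu(\theta'\chi)<\nu(\theta\chi)<\infty$.
\end{lemma}

\begin{proof}
The external power $\overline P(\beta)$ is a class on the Thom space over $BG$ of
the complex regular representation
\[
\bC\oplus\lambda\oplus\cdots\oplus\lambda^{p^2-1}.
\]
It restricts to the generator $\beta^{p^2}$ on a fiber, so it is a Thom class. Any
two Thom classes differ by a unit of $E^0(BG)$. Restricting to the trivial summand
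$\bC$, we find that $\chi$ is a unit multiple of $\prod_{i=1}^{p^2-1}[i](t)$.
Therefore
\[
\nu(\theta\chi)=\sum_{i=1}^{p^2-1}\nu\big([i](a)\big)
\qquad\text{and}\qquad
\nu(\theta'\chi)=\sum_{i=1}^{p^2-1}\nu\big([i](a')\big).
\]
All terms are finite because $a$ and $a'$ have order $p^2$. We compare them.
\begin{itemize}
\item If $p$ divides $i$, then $[i](a')=[i](a)$.
\item If $p$ does not divide $i$, then $[i](a)\in\Phi_2^0$ and
$[i](b)\notin\Phi_2^0$. So $[i](a')\notin\Phi_2^0$, and
$\nu([i](a'))=0<\nu([i](a))$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
The odd homotopy groups of $E$ vanish, so we may write $y=y_0\beta^d$ with
$y_0\in E_0$ and $d>0$. By multiplicativity, $P(y)=P(y_0)\chi^d\beta^d$. The
hypothesis says that $e^NP(y_0)\chi^d$ is inflated. By \eqref{eq:agree} and
cancellation of $\theta(e)^N$,
\[
\theta(Py_0)\,\theta(\chi)^d=\theta'(Py_0)\,\theta'(\chi)^d\qquad\text{in }L.
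\]
Suppose $y_0\neq0$. Taking valuations and using Lemma~\ref{lem:degzero} gives
$d\,\nu(\theta\chi)=d\,\nu(\theta'\chi)$. This contradicts Lemma~\ref{lem:euler}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:W}}

Statement \eqref{it:maps} is the combination of
Propositions~\ref{prop:inflation} and~\ref{prop:vanish}.

For \eqref{it:alpha}, recall that $\alpha_1$ is the Bockstein of a class
$\widetilde\alpha\in\pi_{2p-2}(\bS/p)$ detected by $v_1$
\cite{adams}, \cite[Chapter~4]{ravenel}. The Hurewicz image of $\widetilde\alpha$
in $(\pi_{2p-2}E)/p$ is thus a unit multiple of $u\beta^{p-1}$, which is nonzero.

Suppose $\alpha_1$ maps to zero in $\pi_{2p-3}R$. Then the image of
$\widetilde\alpha$ in $\pi_{2p-2}(R\otimes\bS/p)$ has zero Bockstein, so it is the
reduction of some $x\in\pi_{2p-2}R$. Any unital map $g\colon R\to E$ sends $x$ to
a class that is nonzero modulo $p$. By \eqref{it:maps}, there is no $E_\infty$-map
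from $R$ to any Lubin--Tate spectrum of height two. Theorem~\ref{thm:bsy} gives
$K(2)_*R=0$, and Theorem~\ref{thm:hahn} gives the same conclusion at all greater
heights.\qed

\begin{remark}\label{rk:height}
The obstruction is invisible in mod $p$ cohomology, where the Euler class of
$\lambda^p$ on $BG$ is zero. It is also invisible at height one, where the element
$b$ does not exist. In fact the analogue of Theorem~\ref{thm:W}\eqref{it:maps} at
height one is false. Choose a topological abelian group model of $\CP^\infty$.
Then $X\mapsto X\sma\CP^\infty_+$ is a commutative $\W$-ring, and the standard
$E_\infty$-map $\Sigma^\infty_+\CP^\infty\to KU^\wedge_p$ has the Bott class in
its image.
\end{remark}

\section{Commutative \texorpdfstring{$\Gamma$}{Gamma}-Rings}\label{sec:Gamma}

In this section we prove Theorem~\ref{thm:Gamma}. Let $A$ be a commutative
$\Gamma$-ring, $R=UA$, and $\Lambda=\pi_0R$. Write $k_+=\{1,\dots,k\}_+$.

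Suppose $X$ is a finite based set and $w$ is a vertex of $A(X)$. For a
non-basepoint $x\in X$, let $\delta_x\colon X\to1_+$ send $x$ to $1$ and every
other element to the basepoint. Define
\[
w_x=\ang{A(\delta_x)w}\in\Lambda.
\]
These are the coordinates of the stable class
$\ang{w}\in\pi_0(R\otimes X)=\bigoplus_{x\neq *}\Lambda$, and they depend only on
the component of $w$. For a based map $\phi\colon X\to X'$ and a vertex $w'$ of
$A(X')$, we have
\begin{equation}\label{eq:coords}
\big(A(\phi)w\big)_{x'}=\sum_{\phi(x)=x'}w_x
\qquad\text{and}\qquad
(w\cdot w')_{(x,x')}=w_x\,w'_{x'}.
\end{equation}
The first formula is naturality of the stable class. The second follows from
$\delta_{(x,x')}=\delta_x\sma\delta_{x'}$.

\begin{definition}
Let $I\subset\Lambda$ be the ideal generated by the products $w_1w_2$, where $w$
runs through the vertices of $A(2_+)$.
\end{definition}

\subsection*{The Case $I\neq\Lambda$}

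Choose a maximal ideal $\fm$ containing $I$. Suppose $w$ is a vertex of $A(X)$ and
$x,x'$ are distinct non-basepoints. Projecting $X$ onto $\{x,x'\}_+$ shows that
$w_xw_{x'}\in\fm$. So at most one coordinate of $w$ lies outside $\fm$. Define
\[
\varepsilon(w)=
\begin{cases}
x&\text{if }w_x\notin\fm,\\
*&\text{if all coordinates of $w$ lie in }\fm.
\end{cases}
\]
This depends only on the component of $w$, so it defines a based simplicial map
$\varepsilon\colon A(X)\to X$.
\begin{itemize}
\item It is natural in $X$ by the first formula in \eqref{eq:coords}, because at
most one summand is nonzero modulo $\fm$.
\item It is multiplicative by the second formula, because $\fm$ is prime.
\item It is unital because $1\notin\fm$.
\end{itemize}
Thus $\varepsilon\colon A\to\bS$ is a map of $\Gamma$-rings.

\subsection*{The Case $I=\Lambda$}

Let $\SP^k$ be the $\Gamma$-space $X\mapsto X^k/\Sigma_k$. Inserting basepoints
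gives inclusions
\[
\bS=\SP^1\subset\SP^2\subset\cdots.
\]
By the Dold--Thom theorem \cite{dt}, the homotopy colimit of the spectra $U\SP^k$
is $H\bZ$, and $\bS\to H\bZ$ is the unit.

\begin{lemma}\label{lem:SP}
For each vertex $w$ of $A(2_+)$ and each $k\geq1$, the map
$w_1^{k-1}w_2\colon\bS\to R$ extends over $U\SP^k$.
\end{lemma}

\begin{proof}
The non-basepoints of $(2_+)^{\sma k}$ are the words of length $k$ in the letters
$1$ and $2$. Define
\[
q\colon(2_+)^{\sma k}\to k_+
\]
as follows. The word with a single $2$, in position $i$, goes to $i$. All other
words go to the basepoint. This map is $\Sigma_k$-equivariant. As in
Lemma~\ref{lem:push}\eqref{it:fixed}, the vertex $\overline w=A(q)(w^k)$ of
$A(k_+)$ is fixed by $\Sigma_k$.

Identify $X^k$ with the set of based maps $\phi\colon k_+\to X$. The natural map
\[
X^k\to A(X),\qquad\phi\mapsto A(\phi)\overline w,
\]
is $\Sigma_k$-invariant, so it defines a map of $\Gamma$-spaces $\SP^k\to A$. Its
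restriction to $\SP^1$ is classified by $A(\delta_1)\overline w$. By
\eqref{eq:coords}, the stable class of that vertex is $w_2w_1^{k-1}$.
\end{proof}

The elements of $\Lambda$ that extend over $U\SP^k$ form an ideal. By
Lemma~\ref{lem:SP}, it contains $(w_1w_2)^k$ for every $w$. The elements $w_1w_2$
generate the unit ideal, so their $k$-th powers do too. Hence the unit of $R$
extends over $U\SP^k$ for every $k$.

Fix $n\geq0$. Since $H\bZ$ has finite type, its unit factors as
\[
\bS\to B\to H\bZ,
\]
where $B$ is finite and the cofiber of $B\to H\bZ$ is $(n+1)$-connected. By
compactness, $B\to H\bZ$ lifts to $U\SP^k$ for some $k$. After increasing $k$, the
lift is compatible with the maps from $\bS$. So the unit of $R$ extends over $B$,
and the composite
\[
R\to B\otimes R\to R\otimes R\to R
\]
is the identity. Since $R$ is connective,
$\pi_n(B\otimes R)\cong H_n(R;\bZ)$. Therefore the Hurewicz map
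$\pi_nR\to H_n(R;\bZ)$ is split injective.

We finish with J.~C.~Moore's argument. By the universal coefficient theorem, a
splitting is induced by a map $R\to\Sigma^nH\pi_nR$. The product of these maps
over all $n$ is an isomorphism on homotopy groups. Thus $R$ is a generalized
Eilenberg--Mac~Lane spectrum.

\subsection*{Completion of the Proof}

We have shown that \eqref{it:split} or \eqref{it:gem} in Theorem~\ref{thm:Gamma}
holds. In case \eqref{it:split}, the sphere is a wedge summand of $R$, so the Hopf
map $\eta$ acts nontrivially on $\pi_*R$. In case \eqref{it:gem}, it acts
trivially. So exactly one case holds. This also proves that the conditions on $X$
in the theorem are necessary.

It remains to realize the two kinds of spectra.
\begin{itemize}
\item Suppose $X\simeq\bS\vee X'$. Choose a $\Gamma$-space $A'$ with
$UA'\simeq X'$ \cite{segal,bf}. The square-zero extension $\bS\vee A'$ is a
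commutative $\Gamma$-ring with spectrum $X$.
\item Suppose $X$ is a generalized Eilenberg--Mac~Lane spectrum with the stated
ring and module structures. Let $C$ be the simplicial commutative ring obtained as
the square-zero extension of $\pi_0X$ by the simplicial module
$\bigoplus_{n\geq1}K(\pi_nX,n)$. Then $Y\mapsto C\otimes\widetilde{\bZ}[Y]$ is a
commutative $\Gamma$-ring with spectrum $X$.\qed
\end{itemize}

\section{Application: Ring Spectra Without Strictly Commutative Models}
\label{sec:application}

We first answer Question~\ref{q:main}.

\begin{corollary}\label{cor:W}\
\begin{enumerate}
\item The free $E_\infty$-ring on $S^{2d}$, for $d>0$, is not equivalent to $UF$
for any commutative $\W$-ring $F$.
\item None of the spectra
\[
MU,\quad BP,\quad MSO,\quad MSpin,\quad MString,\quad tmf,\quad TMF
\]
underlies a commutative $\W$-ring. The same holds for $BP\ang{n}$ and for
Lubin--Tate spectra of height $n$, when $n\geq2$.
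\item No model structure on commutative $\W$-rings makes $U$ a right Quillen
equivalence to commutative orthogonal ring spectra with the positive stable model
structure.
\end{enumerate}
\end{corollary}

\begin{proof}
The free $E_\infty$-ring on $S^{2d}$ has an $E_\infty$-map to $E$ that sends the
generator to $\beta^d$. So (1) follows from Theorem~\ref{thm:W}\eqref{it:maps}.

For (2), take $p$ to be the defining prime for $BP$, $BP\ang{n}$, and Lubin--Tate
spectra, and take $p=5$ otherwise. Each spectrum then has $p$-local homotopy
concentrated in even degrees, and it has nonzero $K(n)$-homology for some
$n\geq2$. Apply Theorem~\ref{thm:W}\eqref{it:alpha}.

The derived functor of a Quillen equivalence is essentially surjective, so (3)
follows from (1).
\end{proof}

For $\Gamma$-rings the obstruction already appears at height one.

\begin{corollary}\label{cor:Gamma}
The spectrum of a commutative $\Gamma$-ring is either $K(n)$-acyclic for all
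$n\geq1$ and all primes, or $K(n)$-acyclic for none of them. None of the following
spectra underlies a commutative $\Gamma$-ring:
\begin{itemize}
\item $ko$ and $ku$;
\item the localizations $\bS[1/p]$ and $\bS_{(p)}$;
\item the Postnikov sections $\tau_{\leq n}\bS$ for $n\geq1$;
\item the connective algebraic $K$-theory spectrum $K(\mathcal O)$ of a nonzero
commutative ring $\mathcal O$.
\end{itemize}
\end{corollary}

\begin{proof}
Generalized Eilenberg--Mac~Lane spectra are $K(n)$-acyclic for $n\geq1$, and the
sphere never is. So the first assertion follows from Theorem~\ref{thm:Gamma}.

The spectra $ko$ and $ku$ are $K(2)$-acyclic but not $K(1)$-acyclic. The two
localizations are $K(1)$-acyclic at some primes and not at others. The spectrum
$\tau_{\leq n}\bS$ has no summand $\bS$, and $\eta$ acts nontrivially on its
homotopy.

The spectrum $K(\mathcal O)$ is a $K(\bZ)$-module, so it is $K(2)$-acyclic by
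Mitchell's theorem \cite{mitchell}. It has a ring map to the $K$-theory of an
algebraically closed field. At a prime $\ell$ invertible in that field, the latter
has $\ell$-completion $ku^\wedge_\ell$ \cite{suslin}. So $K(\mathcal O)$ is not
$K(1)$-acyclic at $\ell$.
\end{proof}

Johnson and Yau show that $\cP$ takes monoids in $\Gamma$-categories to ring
categories \cite[Section~9]{jy}. The last corollary describes what can happen when
the monoid is commutative.

\begin{corollary}\label{cor:invK}
Suppose $X$ is a commutative monoid in $\Gamma$-categories. Then the $K$-theory
spectrum of $\cP X$ either has $\bS$ as a wedge summand or is a generalized
Eilenberg--Mac~Lane spectrum. In particular, it is not equivalent to
$K(\mathcal O)$ for any nonzero commutative ring $\mathcal O$.
\end{corollary}

\begin{proof}
The nerve functor preserves products, so the levelwise nerve $NX$ is a commutative
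$\Gamma$-ring. By \cite[Section~4]{mandell}, the $K$-theory spectrum of $\cP X$ is
equivalent to $UNX$. Apply Theorem~\ref{thm:Gamma} and Corollary~\ref{cor:Gamma}.
\end{proof}

\end{document}
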